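\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[The arctangent formula for the Aztec diamond]{A short proof of
the arctangent formula for random domino tilings of the Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60C05, 82B20; Secondary 05A16, 60F05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cohn, Elkies, and Propp on the
limiting probability of finding a domino at a given place in a random
tiling of a large Aztec diamond, including its uniformity up to the
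arctic circle and the boundary.  If the place is held fixed relative
to the top corner, then this probability, as a function of the order
of the diamond, is the distribution function of a random variable.
The characteristic function of that variable is an explicit finite
sum, and a termwise limit shows that the rescaled variable tends to an
arcsine law.  The arctangent formula is the distribution function of
the limit.  No contour integrals, exponential sums, or asymptotics of
orthogonal polynomials are needed.  The argument also covers biased
tilings and the behavior at the two singular points of the formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

\subsection{Statement of the main theorem.}
\label{ssec-statement}

A random domino tiling of a large Aztec diamond looks different in
different places.  Jockusch, Propp, and Shor \cite{JPS} showed that it
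is frozen into brickwork outside the inscribed circle, known as the
arctic circle.  Cohn, Elkies, and Propp \cite{CEP} then found the
limiting probability of each individual domino, which inside the
circle is given by an arctangent.  The purpose of this article is to
derive their theorem from an elementary limit law.

The {\sl Aztec diamond} $A_n$ of order $n$, introduced in \cite{EKLP},
is the union of the unit lattice squares contained in
$\{(x,y) : |x|+|y| \le n+1\}$.  We use the terminology of \cite{CEP}.
A {\sl domino space} is a union of two adjacent lattice squares, and
its {\sl placement probability} is the fraction of the domino tilings
of $A_n$ in which it is a tile.  The {\sl north-going} spaces of $A_n$
are the rectangles
$$
[\ell-1,\ell+1]\times[m,m+1], \qquad
|\ell|+|m| \le n-1, \quad \ell+m \equiv n-1 \pmod 2 ,
$$
with $\ell,m \in \Z$.  Such a space has {\sl location} $(\ell,m)$ and
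{\sl normalized location} $(\ell/n,m/n)$.  Every domino space in $A_n$
is carried to a north-going one by a rotation of the diamond, so these
are the only spaces we need to consider.

Let $\Omega$ be the closed square $|x|+|y| \le 1$ with the two points
$(\pm\frac12,\frac12)$ removed, and define $\cP$ on $\Omega$ by
$$
\cP(x,y) =
\begin{cases}
\frac12+\frac1\pi\tan^{-1}\left(\frac{2y-1}{\sqrt{1-2x^2-2y^2}}\right)
 & \text{if $x^2+y^2<\frac12$,}\\
0 & \text{if $x^2+y^2\ge\frac12$ and $y<\frac12$,}\\
1 & \text{if $x^2+y^2\ge\frac12$ and $y>\frac12$.}
\end{cases}
$$

\begin{thm}[Cohn, Elkies, and Propp]
\label{main}
Let $U$ be any open set containing both points $(\pm\frac12,\frac12)$,
and let $\varepsilon>0$.  For all sufficiently large $n$, every
north-going space of $A_n$ whose normalized location $(x,y)$ lies
outside $U$ has placement probability within $\varepsilon$ of
$\cP(x,y)$.
\end{thm}

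The proof in \cite{CEP} writes a placement probability as a sum of
``creation rates,'' each a product of two Krawtchouk polynomials.  It
estimates the terms by the saddle point method, controls their
oscillation with the Kusmin-Landau inequality, and treats the boundary
by separate arguments.  Baryshnikov and Pemantle \cite{BP} later
obtained the arctangent from a general theory of generating functions
with quadratic singularities.  Another route is the asymptotic
analysis of double contour integrals for correlation kernels
\cite{J,CJY}, which yields much more than one-domino statistics.
Variational arguments such as Romik's \cite{R} give the limiting
height function, which records averages of placement probabilities
rather than individual ones.

Two earlier works are closer in spirit to ours.  Borodin and Olshanski
\cite{BO} found the local limit of the Krawtchouk ensemble without
steepest descent, using spectral projections of difference operators,
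and Ledoux \cite{L} described the equilibrium measures of the
classical discrete ensembles as mixtures of arcsine laws.  We will
need neither determinantal processes nor operator theory, and a single
limit computation will cover all of $\Omega$.

The remainder of this section explains the idea and states the two
results we quote.  Section~\ref{sec-creation} contains the exact
formulas, Section~\ref{sec-limit} the limit law, and
Section~\ref{sec-conclusion} the deduction of Theorem~\ref{main}.
Section~\ref{sec-further}, which is not needed for that theorem,
treats biased tilings and the singular points.

\subsection{Features of the result.}
\label{ssec-features}

Throughout, $\Theta$ is a random angle, uniform on $[0,\pi]$, so that
$\cos\Theta$ has the arcsine law.  For $|x|+|y|\le1$, set
$$
\rho(x,y) = \sqrt{2\left((1-y)^2-x^2\right)}.
$$
We will see in Lemma~\ref{arcsine} that the three cases in the
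definition of $\cP$ amount to the one formula
\begin{equation}
\label{oneformula}
\cP(x,y) = \Prob\left[\,\rho(x,y)\cos\Theta < 2y-1\,\right].
\end{equation}
The point $(x,y)$ is inside the arctic circle exactly when the
threshold $2y-1$ is interior to the range of $\rho\cos\Theta$.  The
singular points $(\pm\frac12,\frac12)$ are the only places where
$\rho\cos\Theta$ has an atom at the threshold.  Thus they are the only
places where convergence in distribution fails to determine the limit
of the probabilities, and this accounts for the set $U$.

\subsection{Preparation for the proof.}
\label{ssec-preparation}

It is convenient to measure position from the top corner.  Give the
north-going space of $A_n$ at location $(\ell,m)$ the {\sl indices}
\begin{equation}
\label{indices}
a = \frac{n-1+\ell-m}{2}, \qquad b = \frac{n-1-\ell-m}{2}.
\end{equation}
These range over all integers with $0 \le a,b < n$, and the top row of
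$A_n$ is the space with $a=b=0$.  Write $P_n(a,b)$ for the placement
probability, and set $P_n(a,b)=0$ for all other integers $a,b,n$.

The only fact about tilings that we quote is Kuo's condensation
identity.  Assign a weight to every domino space.  For a region $R$,
let $Z(R)$ be the sum, over the tilings of $R$, of the product of the
weights of the tiles; for the empty region $A_0$ this is $1$.

\begin{prop}[{Kuo \cite[Theorem~5.5]{K}}]
\label{kuo}
Let $n\ge2$, and let $N$, $S$, $E$, $W$ be the translates of $A_{n-1}$
by $(0,1)$, $(0,-1)$, $(1,0)$, $(-1,0)$, respectively.  Let $w_N$,
$w_S$, $w_E$, $w_W$ be the weights of the spaces forming the top row,
bottom row, rightmost column, and leftmost column of $A_n$.  Then
$$
Z(A_n)\,Z(A_{n-2}) = w_E\,w_W\,Z(N)\,Z(S) + w_N\,w_S\,Z(E)\,Z(W).
$$
\end{prop}

\noindent Kuo's proof is elementary: one superimposes two tilings and
separates the resulting paths and cycles in a different way.

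We also use L\'evy's continuity theorem \cite[Chapter~3]{D}: if
$\Exp[e^{itX_n}] \to \Exp[e^{itX}]$ for every real $t$, then $X_n$
converges to $X$ in distribution.  In that case
$\Prob[X_n<c] \to \Prob[X<c]$ whenever $\Prob[X=c]=0$.

\subsection{Outline of the proof of Theorem~\ref{main}.}
\label{ssec-outline}

Fix $a$ and $b$, and let the diamond grow.  We will show that
$P_n(a,b)$ increases from $0$ to $1$, so that
$P_n(a,b)=\Prob[T_{a,b}<n]$ for some random variable $T_{a,b}$.  The
probabilities of the individual values of $T_{a,b}$ are, up to a
factor of $2$, the creation rates of \cite{CEP}.  These oscillate, but
a limit theorem for $T_{a,b}/n$ does not require estimating them.  It
requires only their generating function at points $e^{it/n}$, where it
is easy to handle.  Uniformity then follows from compactness.

\section{Creation Rates}
\label{sec-creation}

For $n \ge 0$, define
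$$
q_n(a,b) = P_{n+1}(a,b)-P_n(a,b).
$$
The generating function for these numbers goes back to work of Gessel,
Ionescu, and Propp (see \cite{CEP,P}).  We derive it by
differentiating the condensation identity, an idea taken from Petersen
and Speyer \cite{PS}.

\begin{prop}
\label{gf}
As formal power series,
$$
\sum_{a,b,n\ge0} q_n(a,b)\,u^av^bz^n = \frac1D,
\qquad\text{where } D = 2-(1+u)(1+v)z+2uvz^2 .
$$
\end{prop}

\begin{proof}
Let $\delta_{a,b}$ be $1$ if $a=b=0$ and $0$ otherwise.  We claim that
for $n\ge1$,
\begin{multline}
\label{recurrence}
2P_n(a,b)+2P_{n-2}(a-1,b-1) = P_{n-1}(a,b)+P_{n-1}(a-1,b-1)\\
+P_{n-1}(a-1,b)+P_{n-1}(a,b-1)+\delta_{a,b}.
\end{multline}
All terms vanish unless $0\le a,b<n$, and for $n=1$ the claim is that
$P_1(0,0)=\frac12$.  So let $n\ge2$, and let $\sigma$ be the
north-going space of $A_n$ with indices $(a,b)$.  Give $\sigma$ weight
$s$ and all other spaces weight $1$.  For each of the six regions $R$
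in Proposition~\ref{kuo}, the logarithmic derivative of $Z(R)$ at
$s=1$ is the probability that $\sigma$ is a tile in a uniformly random
tiling of $R$.  By \eqref{indices}, the indices of $\sigma$ relative
to $N$, $S$, $E$, $W$, and $A_{n-2}$ are
$$
(a,b),\quad (a-1,b-1),\quad (a-1,b),\quad (a,b-1),\quad (a-1,b-1).
$$
Of the four corner spaces only the top one is north-going, so
$w_N=s^{\delta_{a,b}}$ and $w_S=w_E=w_W=1$.  At $s=1$ the two terms on
the right of Kuo's identity are equal.  Hence the logarithmic
derivative of the left side is the average of their logarithmic
derivatives, which is \eqref{recurrence}.

Let $F=\sum P_n(a,b)u^av^bz^n$.  Multiplying \eqref{recurrence} by
$u^av^bz^n$ and summing gives $DF=z/(1-z)$.  Since $P_0=0$, the series
in the proposition is $(1-z)F/z=1/D$.
\end{proof}

The next lemma was deduced in \cite{CEP} from the Krawtchouk formula.
We get it directly from $D$, by the two-dimensional case of MacMahon's
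master theorem.

\begin{lem}
\label{positive}
We have $q_n(a,b)\ge0$ for all $a,b,n \ge 0$.
\end{lem}

\begin{proof}
The symmetric tensors in $(\C^2)^{\otimes n}$ have an orthonormal
basis $f_0,\dots,f_n$, where $f_a$ is the normalized sum of the
products of the standard vectors $e_1,e_2$ in which $e_2$ occurs $a$
times.  For a $2\times2$ matrix $M$, let $M^{(n)}$ be the matrix in
this basis of the restriction of $M^{\otimes n}$.  The map
$M\mapsto M^{(n)}$ is multiplicative, takes real symmetric matrices to
real symmetric matrices, and takes $\diag(1,u)$ to
$\diag(1,u,\dots,u^n)$.  If $M$ has eigenvalues $\lambda$ and $\mu$,
then triangularizing $M$ shows that
$\tr M^{(n)}=\sum_{k=0}^n\lambda^k\mu^{n-k}$.  Therefore
$$
\sum_{n\ge0}z^n\tr M^{(n)} = \frac{1}{1-z\tr M+z^2\det M}.
$$
Now take
$$
M=\diag(1,u)\,H\,\diag(1,v)\,H, \qquad
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
$$
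Then $\tr M=(1+u)(1+v)/2$ and $\det M=uv$, so the series above is
$2/D$.  On the other hand,
$$
\tr M^{(n)} = \sum_{a,b=0}^n u^a H^{(n)}_{ab}\,v^b H^{(n)}_{ba}
= \sum_{a,b=0}^n \bigl(H^{(n)}_{ab}\bigr)^2u^av^b .
$$
Thus $2q_n(a,b)$ is the square of a real number.
\end{proof}

We now extract the coefficient of $u^av^b$ from $1/D$, leaving $z$
free.

\begin{prop}
\label{time}
For all $a,b\ge0$, there is a random variable $T_{a,b}$ with values in
$\{0,1,2,\dots\}$ such that $P_n(a,b)=\Prob[T_{a,b}<n]$ for all $n$,
and such that for $|z|=1$,
\begin{equation}
\label{pgf}
\Exp\bigl[z^{T_{a,b}}\bigr]
= \frac{1}{2-z}\left(\frac{z}{2-z}\right)^{a+b}
\sum_{k\ge0}\binom ak\binom bk\left(\frac{2(1-z)^2}{z}\right)^k .
\end{equation}
\end{prop}

\begin{proof}
Multiplying out verifies the identity
$$
(2-z)D = (2-z-zu)(2-z-zv)-2z(1-z)^2uv,
$$
and hence
$$
\frac1D = (2-z)\sum_{k\ge0}\bigl(2z(1-z)^2\bigr)^k\,
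\frac{u^k}{(2-z-zu)^{k+1}}\,\frac{v^k}{(2-z-zv)^{k+1}} .
$$
The coefficient of $u^a$ in $u^k/(2-z-zu)^{k+1}$ is
$\binom ak z^{a-k}/(2-z)^{a+1}$, and likewise for $v$.  By
Proposition~\ref{gf}, it follows that $\sum_n q_n(a,b)z^n$ is the
right side of \eqref{pgf}.  This is a rational function whose only
pole in $\C$ is at $z=2$, so the series converges to it for $|z|<2$.
Its value at $z=1$ is $1$.  By Lemma~\ref{positive}, we may therefore
define $T_{a,b}$ by $\Prob[T_{a,b}=n]=q_n(a,b)$.  Summing these
probabilities gives $\Prob[T_{a,b}<n]=P_n(a,b)$.
\end{proof}

This reading of the creation rates has a counterpart in quantum
optics, which suggested it.  Jabbour and Cerf \cite{JC} show that, up
to a constant and a change of variables, $1/D$ generates the
transition probabilities both of a beam splitter and of a two-mode
amplifier.  The first interpretation corresponds to the squares in
Lemma~\ref{positive}, and the second to the fact that they sum to a
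constant as $n$ varies.

\section{The Limit Law}
\label{sec-limit}

The following proposition is the only asymptotic computation in the
proof.  Note that $\alpha$ and $\beta$ are allowed to be $0$ or $1$.

\begin{prop}
\label{limit}
Let $n\to\infty$ along any sequence, and let $0\le a,b<n$ vary with
$n$ so that $a/n\to\alpha$ and $b/n\to\beta$.  Then $T_{a,b}/n$
converges in distribution to
$$
2(\alpha+\beta)+\sqrt{8\alpha\beta}\,\cos\Theta .
$$
\end{prop}

\begin{proof}
Fix a real number $t$, and put $z=e^{it/n}$ in \eqref{pgf}.  Since
$z/(2-z)=1+2it/n+O(n^{-2})$, the factor in front of the sum tends to
$e^{2it(\alpha+\beta)}$.  Since $(1-z)^2/z=-4\sin^2(t/2n)$, the $k$th
term of the sum is
$$
\frac{1}{n^k}\binom ak\cdot\frac{1}{n^k}\binom bk\cdot
\left(-8n^2\sin^2\frac{t}{2n}\right)^k .
$$
This tends to $(-2\alpha\beta t^2)^k/k!^2$, and its absolute value is
at most $(2t^2)^k/k!^2$.  By dominated convergence,
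$$
\Exp\bigl[e^{itT_{a,b}/n}\bigr] \longrightarrow
e^{2it(\alpha+\beta)}\sum_{k\ge0}\frac{(-2\alpha\beta t^2)^k}{k!^2}.
$$
The odd moments of $\cos\Theta$ vanish and
$\Exp[\cos^{2k}\Theta]=4^{-k}\binom{2k}{k}$, so for real $r$,
$$
\Exp\bigl[e^{itr\cos\Theta}\bigr]
= \sum_{k\ge0}\frac{(-r^2t^2/4)^k}{k!^2}.
$$
Take $r=\sqrt{8\alpha\beta}$ and apply the continuity theorem.
\end{proof}

\section{Conclusion of the Proof}
\label{sec-conclusion}

It remains to identify the limit and to check uniformity.

\begin{lem}
\label{arcsine}
For $(x,y)\in\Omega$, the event $\rho(x,y)\cos\Theta=2y-1$ has
probability $0$, and \eqref{oneformula} holds.  The function $\cP$ is
continuous on $\Omega$.
\end{lem}

\begin{proof}
The event can have positive probability only if $\rho=0$ and $2y-1=0$,
that is, only if $(x,y)=(\pm\frac12,\frac12)$.  Next, observe that
$$
\rho^2-(2y-1)^2 = 1-2x^2-2y^2 .
$$
If $x^2+y^2\ge\frac12$, then $\rho\le|2y-1|$, so the probability in
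\eqref{oneformula} is $0$ or $1$ according as $2y-1$ is negative or
positive.  If $x^2+y^2<\frac12$, then $\rho>|2y-1|$, and the
probability is
$$
\frac12+\frac1\pi\sin^{-1}\frac{2y-1}{\rho}
= \frac12+\frac1\pi\tan^{-1}\frac{2y-1}{\sqrt{\rho^2-(2y-1)^2}}
= \cP(x,y).
$$
Finally, if $(x',y')\to(x,y)$ in $\Omega$, then by the first assertion
the indicator of the event $\rho(x',y')\cos\Theta<2y'-1$ converges
almost surely to the corresponding indicator for $(x,y)$.  Continuity
follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose the theorem fails for some $U$ and $\varepsilon$.  Then for
infinitely many $n$ there is a north-going space of $A_n$, with
indices $(a_n,b_n)$ and normalized location $(x_n,y_n)\notin U$, such
that
\begin{equation}
\label{bad}
|P_n(a_n,b_n)-\cP(x_n,y_n)|\ge\varepsilon .
\end{equation}
Pass to a subsequence along which $(x_n,y_n)$ converges, say to
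$(x,y)$.  Because $U$ is open, $(x,y)\in\Omega$.  By \eqref{indices},
$$
\frac{a_n}{n}\to\alpha=\frac{1+x-y}{2}, \qquad
\frac{b_n}{n}\to\beta=\frac{1-x-y}{2},
$$
so $2(\alpha+\beta)=2-2y$ and $\sqrt{8\alpha\beta}=\rho(x,y)$.  By
Proposition~\ref{limit}, $T_{a_n,b_n}/n$ converges in distribution to
$2-2y+\rho(x,y)\cos\Theta$, which by Lemma~\ref{arcsine} has no atom
at $1$.  Hence
$$
P_n(a_n,b_n) = \Prob\bigl[T_{a_n,b_n}/n<1\bigr] \longrightarrow
\Prob\bigl[\rho(x,y)\cos\Theta<2y-1\bigr] = \cP(x,y).
$$
By continuity, $\cP(x_n,y_n)\to\cP(x,y)$ as well.  This contradicts
\eqref{bad}.
\end{proof}

\section{Further Results}
\label{sec-further}

\subsection{Biased tilings.}

Fix $0<p<1$ and write $\bar p=1-p$.  Give horizontal spaces weight
$\sqrt p$ and vertical spaces weight $\sqrt{\bar p}$, and choose a
tiling with probability proportional to its weight.  This is the Gibbs
distribution with bias $p$, for which the following result is stated
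in \cite[Section~7]{CEP}.

\begin{thm}
\label{bias}
Theorem~\ref{main} holds for tilings with bias $p$ if the points
$(\pm\frac12,\frac12)$ are replaced by $(\pm p,\bar p)$ and $\cP$ is
replaced by the function equal to
$$
\frac12+\frac1\pi\tan^{-1}
\frac{y-\bar p}{\sqrt{p\bar p-\bar px^2-py^2}}
$$
when $x^2/p+y^2/\bar p<1$, and elsewhere equal to $0$ for $y<\bar p$
and to $1$ for $y>\bar p$.
\end{thm}

\begin{proof}
In the proof of Proposition~\ref{gf}, multiply the weight of $\sigma$
by $s$.  At $s=1$ the two terms of Kuo's identity are now in the ratio
$\bar p:p$, and $P_1(0,0)=p$.  The generating function for the
$q_n(a,b)$ becomes $p/D_p$, where
$$
D_p = 1-\bigl(\bar p(1+uv)+p(u+v)\bigr)z+uvz^2 .
$$
The proof of Lemma~\ref{positive} applies with
$H=\left(\begin{smallmatrix}\sqrt{\bar p}&\sqrt p\\
\sqrt p&-\sqrt{\bar p}\end{smallmatrix}\right)$.  From
$$
(1-\bar pz)D_p = (1-\bar pz-pzu)(1-\bar pz-pzv)-\bar pz(1-z)^2uv
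$$
we obtain, in place of \eqref{pgf},
$$
\Exp\bigl[z^{T_{a,b}}\bigr]
= \frac{p}{1-\bar pz}\left(\frac{pz}{1-\bar pz}\right)^{a+b}
\sum_{k\ge0}\binom ak\binom bk
\left(\frac{\bar p(1-z)^2}{p^2z}\right)^k .
$$
As in Proposition~\ref{limit}, $T_{a,b}/n$ converges in distribution
to $(\alpha+\beta+\rho_p\cos\Theta)/p$, where
$\rho_p^2=4\bar p\alpha\beta=\bar p\left((1-y)^2-x^2\right)$.  This
limit is less than $1$ exactly when $\rho_p\cos\Theta<y-\bar p$.
Since
$$
\rho_p^2-(y-\bar p)^2=p\bar p-\bar px^2-py^2,
$$
and since $\rho_p$ and $y-\bar p$ vanish together only at
$(\pm p,\bar p)$, the arguments of Section~\ref{sec-conclusion} apply
with these quantities in place of $\rho$ and $2y-1$.
\end{proof}

\subsection{The singular points.}

We return to the uniform distribution.  Formula \eqref{pgf} also shows
how the placement probabilities pass from $0$ to $1$ near
$(\frac12,\frac12)$, and hence by reflection near
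$(-\frac12,\frac12)$.  In particular, the set $U$ cannot be omitted
from Theorem~\ref{main}.  Hermite functions are to be expected here,
in view of the work of Johansson and Nordenstam \cite{JN} on GUE
minors.  Let $\phi$ be the standard normal density, and let
$h_b=(-1)^b\phi^{(b)}/\phi$ be the $b$th monic Hermite polynomial.

\begin{prop}
Fix $b\ge0$.  If $n\to\infty$ and $(n-2a)/\sqrt n$ tends to a real
number $c$, then
$$
P_n(a,b)\longrightarrow
\frac1{b!}\int_{-\infty}^c h_b(\xi)^2\phi(\xi)\,d\xi .
$$
\end{prop}

\begin{proof}
Put $z=e^{it/\sqrt n}$ in \eqref{pgf}.  We have $a/n\to\frac12$ and
$$
\log\frac{z}{2-z}=\frac{2it}{\sqrt n}-\frac{t^2}{n}+O(n^{-3/2}),
$$
so the characteristic function of $(T_{a,b}-2a)/\sqrt n$ tends to
$$
e^{-t^2/2}\sum_{k=0}^b\binom bk\frac{(-t^2)^k}{k!}.
$$
This is the characteristic function of the density $h_b^2\phi/b!$, by
the classical identity $h_b^2/b!=\sum_k\binom bk h_{2k}/k!$ and the
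formula
$\int e^{it\xi}h_{2k}(\xi)\phi(\xi)\,d\xi=(-t^2)^ke^{-t^2/2}$.  The
limit law has no atoms, and $P_n(a,b)$ is the probability that
$(T_{a,b}-2a)/\sqrt n$ is less than $(n-2a)/\sqrt n$.
\end{proof}

\end{document}
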